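# ANCHORED EXPANSION AND PERCOLATION: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

> Chen and Peres [*Ann. Probab.* **32** (2004) 2978–2995] proved that positive anchored expansion passes from a graph to its infinite percolation clusters when the parameter $p$ is near 1. In an appendix to their paper, Pete extended this to all $p>1/(1+\imath^*)$, where $\imath^*$ is the anchored expansion constant of the graph. We derive the stronger statement from one inequality: the probability at $p$ that a given large set is connected and has few open boundary edges is at most the probability, at a suitable $q<p$, that this set is exactly the cluster of the origin. The latter probabilities sum to at most 1, and the Borel–Cantelli lemma finishes the proof. The argument needs no bound on the degrees and also applies to site percolation.

**1. Introduction.** Benjamini, Lyons and Schramm (1999) introduced anchored expansion as a form of nonamenability that could survive random perturbations, and asked whether infinite percolation clusters inherit it. Virág (2000) showed that on a graph of bounded degree it forces simple random walk to have positive lower speed. The first answer to the percolation question on general graphs came from Chen and Peres (2004), referred to below as CP (2004). This note gives a short proof of their theorem, in the sharpened form due to Pete.

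Throughout, $\mathbb G$ is an infinite, connected, locally finite graph with a basepoint $o$. Let $\mathcal A$ be the family of finite sets $S\subset V(\mathbb G)$ that contain $o$ and induce a connected subgraph. Write $\partial S=\partial_{\mathbb G}S$ for the set of edges joining $S$ to its complement. The *anchored expansion constant* is

$$\imath_E^*(\mathbb G):=\lim_{k\to\infty}\inf\left\{\frac{|\partial S|}{|S|}: S\in\mathcal A,\ |S|\ge k\right\}\in[0,\infty].$$

By local finiteness, $\mathcal A$ has finitely many members of each size. Hence, whenever $0<h<\imath_E^*(\mathbb G)$,

$$|S|\le |\partial S|/h\qquad\text{for all but finitely many } S\in\mathcal A. \tag{1.1}$$

Let $P_p$ be the law of *$p$-Bernoulli bond percolation*, under which the edges are open independently with probability $p$. The *open cluster* $\mathbb H$ is the component of $o$ in the graph formed by $V(\mathbb G)$ and the open edges.

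THEOREM 1.1 [CP (2004), Theorems 1.1 and A.1]. *Suppose that $\imath_E^*(\mathbb G)>0$ and $1/(1+\imath_E^*(\mathbb G))<p\le 1$. There is a constant $\alpha>0$, depending only on $p$ and $\imath_E^*(\mathbb G)$, such that*

$$\imath_E^*(\mathbb H)\ge\alpha\,\imath_E^*(\mathbb G)>0\qquad P_p\text{-a.s. on the event that }\mathbb H\text{ is infinite.}$$

As CP (2004) observe, on a regular tree this range of $p$ is the whole supercritical phase. Since the anchored expansion constant is the same for every basepoint, and there are countably many vertices, the conclusion holds a.s. for all infinite clusters at once.

There are two arguments in CP (2004). The first counts the sets in $\mathcal A$ with a given boundary size and takes a union bound. It reaches only $p>1-1/\Psi(h)$, where $h<\imath_E^*(\mathbb G)$ and $\Psi(h)=(1+h)^{1+1/h}/h$. The second, by Pete, covers the full range in two stages. An edge-by-edge exploration from Benjamini and Schramm (1996), combined with a large deviation estimate, gives an exponential tail for the boundary size of a finite cluster. A second large deviation estimate then converts this tail bound into an isoperimetric inequality. Later versions of the conversion appear in Pete [(2008), Theorem 4.1], Hermon and Hutchcroft [(2021), Proposition 3.3] and Hutchcroft [(2023), Proposition 3.1]. Each takes a tail bound for finite clusters as its input.

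For transitive graphs more is known. Hermon and Hutchcroft (2021) proved anchored expansion throughout the supercritical phase in the nonamenable case, and Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven (2026) extended this to arbitrary isoperimetric profiles. These deeper theorems do not contain Theorem 1.1, which assumes no symmetry.

The proof in Section 2 compares two percolation parameters one set at a time. It requires no count of connected sets, no exploration and no tail bound for finite clusters. The only outside tools are Markov's inequality and the first Borel–Cantelli lemma. Section 3 treats site percolation.

**2. Anchored expansion.** The idea of using $\sum_S P_q(V(\mathbb H)=S)\le1$ at an auxiliary parameter $q$ goes back to Kesten (1982). CP [(2004), Lemma 2.1] use it, with the same $q$ as below, to count sets. What changes here is that each set keeps its probability of being connected as a weight.

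Say that $S\in\mathcal A$ is *internally connected* if it has a spanning tree of open edges, and let $c_p(S)$ be the $P_p$-probability of this event. The event involves only edges with both ends in $S$, so it is independent of the edges in $\partial S$. In particular,

$$P_q(V(\mathbb H)=S)=c_q(S)\,(1-q)^{|\partial S|}. \tag{2.1}$$

The next lemma is a standard fact about network reliability. It can be read from the expansion of the reliability polynomial recalled in Brown and Colbourn (1996), but the usual thinning coupling proves it directly.

LEMMA 2.1. *If $0<q\le p\le1$ and $S\in\mathcal A$, then $c_p(S)\le(p/q)^{|S|}\,c_q(S)$.*

PROOF. Obtain $q$-percolation from $p$-percolation by keeping each open edge independently with probability $q/p$. Given a $p$-configuration in which $S$ has an open spanning tree, fix one such tree. It has fewer than $|S|$ edges, so it is kept with probability at least $(q/p)^{|S|}$. $\square$

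PROOF OF THEOREM 1.1. Choose $0<h<\imath_E^*(\mathbb G)$ such that $q:=1/(1+h)<p$. The function $x^{1/h}(1-x)$ on $[0,1]$ has its unique maximum at $q$, so $(p/q)^{1/h}(1-p)<1-q$. Since $\beta:=\alpha^{-\alpha}(1-p+p\alpha)$ tends to $1-p$ as $\alpha\downarrow0$, we can fix $\alpha\in(0,1)$ with

$$(p/q)^{1/h}\,\beta\le1-q. \tag{2.2}$$

For $S\in\mathcal A$, put $n=|\partial S|$ and let $X$ be the number of open edges in $\partial S$. Call $S$ *bad* if it is internally connected and $X\le\alpha n$. By Markov's inequality,

$$P_p(X\le\alpha n)\le\alpha^{-\alpha n}\,E_p\big[\alpha^X\big]=\beta^n .$$

If $|S|\le n/h$, then independence, Lemma 2.1, (2.2) and (2.1) give, in that order,

$$P_p(S\text{ is bad})\le c_p(S)\,\beta^n\le c_q(S)\,(p/q)^{n/h}\beta^n\le c_q(S)\,(1-q)^n=P_q(V(\mathbb H)=S). \tag{2.3}$$

By (1.1), this holds for all but finitely many $S\in\mathcal A$. The events $\{V(\mathbb H)=S\}$ are disjoint, so $\sum_{S\in\mathcal A}P_p(S\text{ is bad})<\infty$. By the Borel–Cantelli lemma, $P_p$-a.s. only finitely many sets are bad.

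A finite set $S\ni o$ that is connected in $\mathbb H$ belongs to $\mathcal A$, is internally connected, and has $|\partial_{\mathbb H}S|=X$. Thus a.s. all sufficiently large such sets satisfy $|\partial_{\mathbb H}S|>\alpha|\partial_{\mathbb G}S|$. When $\mathbb H$ is infinite, dividing by $|S|$ yields $\imath_E^*(\mathbb H)\ge\alpha\,\imath_E^*(\mathbb G)$. $\square$

REMARK 2.2. Since $\Psi(h)=1/[q^{1/h}(1-q)]$, the inequality behind (2.2) is

$$\rho:=p^{1/h}(1-p)\Psi(h)<1,$$

whereas the counting argument of CP (2004) needs $(1-p)\Psi(h)<1$. The extra factor $p^{1/h}$ reflects the cost of connecting $S$, and it accounts for the whole gap between the two ranges of $p$. One cannot insert it by bounding $c_p(S)$ above by $p^{|S|-1}$, because that bound fails when $S$ contains a cycle and $p<1$. In (2.3) only the ratio $c_p(S)/c_q(S)$ has to be controlled.

REMARK 2.3. The tail bound on which Pete's proof rests, inequality (A.3) of CP (2004), was not used above, but it follows from the same comparison. If $|\partial S|=n$ and $|S|\le n/h$, then (2.1) and Lemma 2.1 give $P_p(V(\mathbb H)=S)\le\rho^nP_q(V(\mathbb H)=S)$. Summing over $S$, we get for all large $n$ that

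$$P_p\big(|V(\mathbb H)|<\infty,\ |\partial_{\mathbb G}V(\mathbb H)|=n\big)\le\rho^n .$$

**3. Site percolation.** Now let the vertices be open independently with probability $p$. Let $\mathbb H$ be the component of $o$ in the subgraph induced by the open vertices, taken to be empty if $o$ is closed. Write $\partial^VS$ for the set of vertices outside $S$ that are adjacent to $S$, and define $\imath_V^*$ in the same way as $\imath_E^*$, with $\partial^VS$ replacing $\partial S$.

THEOREM 3.1 [CP (2004), Theorem A.2]. *Suppose that $\imath_V^*(\mathbb G)>0$ and $1/(1+\imath_V^*(\mathbb G))<p\le1$. There is a constant $\alpha>0$ such that, in $p$-Bernoulli site percolation, $\imath_V^*(\mathbb H)\ge\alpha\,\imath_V^*(\mathbb G)>0$ a.s. on the event that $\mathbb H$ is infinite.*

PROOF. Choose $0<h<\imath_V^*(\mathbb G)$ with $q:=1/(1+h)<p$, and take $\alpha,\beta$ as in (2.2). For $S\in\mathcal A$, put $n=|\partial^VS|$. Call $S$ *bad* if all its vertices are open and at most $\alpha n$ vertices of $\partial^VS$ are open. All but finitely many $S\in\mathcal A$ satisfy $|S|\le n/h$, and for these (2.3) becomes

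$$P_p(S\text{ is bad})\le p^{|S|}\beta^n\le q^{|S|}(p/q)^{n/h}\beta^n\le q^{|S|}(1-q)^n=P_q(V(\mathbb H)=S).$$

As before, a.s. only finitely many sets are bad. If a finite set $S\ni o$ is connected in $\mathbb H$, then its vertices are open, and its vertex boundary in $\mathbb H$ consists of the open vertices of $\partial^VS$. For all sufficiently large such $S$, this boundary therefore has more than $\alpha|\partial^VS|$ elements. Dividing by $|S|$ completes the proof. $\square$
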